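\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Alternating group, Enriques lattices and K3 surfaces]
{The alternating group of degree 6, Enriques lattices and K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keum, Oguiso and Zhang proved that, up to isomorphism, there is exactly one
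faithful action on a $K3$ surface of an extension of $A_6$ by the cyclic group
of order $4$, and that no larger finite group containing $A_6$ acts faithfully
on a $K3$ surface. We give a short proof which uses neither the Leech lattice,
nor the Niemeier lattices, nor a computer. A free involution splits the $K3$
lattice into two parts, on each of which $A_6$ acts through a Weyl group.
Existence and uniqueness then follow together from a count of the ways to glue
the two parts.
\end{abstract}

\maketitle

\section{Introduction}

Among the simple alternating groups, only $A_6$ has outer automorphism group
$C_2^{\oplus 2}$. It acts doubly transitively on six letters in two
inequivalent ways and, as $\mathrm{PSL}(2,9)$, on ten letters. The sum $6+6+10$
is the second Betti number of a $K3$ surface. In fact, the three permutation
representations add up to the second rational cohomology of any $K3$ surface
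with a faithful $A_6$-action.

In this note we use these facts to give a new proof of the main theorem of
Keum, Oguiso and Zhang \cite{KOZ1}. Write $A_6.\mu_4$ for any group having a
normal subgroup $A_6$ with cyclic quotient of order $4$. The theorem says that
there is exactly one isomorphism class of triplets $(F,\tilde A_6,\rho_F)$,
where $F$ is a $K3$ surface, $\tilde A_6$ is a group of the form $A_6.\mu_4$
and $\rho_F$ is a faithful action. The transcendental lattice of $F$ is
$\diag(6,6)$ and the invariant polarization has degree $20$
(Theorem \ref{thm:main}). Moreover, in any finite group of automorphisms of a
$K3$ surface, a subgroup $A_6$ is normal of index $1$, $2$ or $4$
(Proposition \ref{prop:max}). We also recover the equation of $F$
(Proposition \ref{prop:eqn}).

The proof in \cite{KOZ1} realizes $A_6$ as the stabilizer of a pentagon in the
Leech lattice. It draws on work of Curtis, Finkelstein and Borcherds on that
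lattice, on the classification of Niemeier lattices, and on Vinberg's
description of the automorphism group of a particular $K3$ surface. Brandhorst
and Hashimoto \cite{BH} later treated the extensions of all of Mukai's maximal
symplectic groups \cite{Mu}. They start from Hashimoto's classification
\cite{Ha} of symplectic actions on the $K3$ lattice, which rests on Niemeier
lattices and computer calculation. Shimada \cite{Sm} found $\tilde A_6$ again
in his machine computation of $\Aut(F)$. We use none of these results. In
particular, the pentagon theorem is neither needed nor reproved.

Our argument has three steps. First, the four fixed points of an element of
order $5$ show that the index of $A_6$ is prime to $3$, and that a group
$A_6.\mu_4$ contains a free involution $\iota$ commuting with $A_6$
(Section 4). Next, on each of the two eigenlattices of $\iota$, suitably
rescaled, every involution of $A_6$ is a product of four reflections. So the
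$A_6$-action on both can be read off from the list of root systems (Section 2).
The two lattices can be glued in at least one way (Section 3) and in at most
two ways (Section 4). Finally, $\Out(A_6)$ permutes the resulting actions of
$A_6\times\langle\iota\rangle$, with stabilizers of order at most $2$. Hence it
permutes them transitively, which gives uniqueness, and the stabilizers have
order exactly $2$, which gives existence (Section 5). Thus the non-symplectic
automorphism of order $4$ never has to be constructed.

Several ingredients come from earlier work. The use of the Lefschetz formula
for elements centralizing $A_6$, and the final comparison with the automorphism
group of the polarized surface, follow \cite{KOZ1} and \cite{KOZ2}. The
involution $\iota$ and Lemma \ref{lem:free} appear in \cite[Section 4]{KOZ2}.
That $\iota$ acts freely on $F$ was found by Mukai and Ohashi
\cite[Appendix B]{MO} and by Shimada \cite{Sm}. Mukai and Ohashi also
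constructed an $A_6$-action on an Enriques surface, both by equations and by
lattice theory. The lattice $M^+$ below and the existence statement in
Theorem \ref{thm:exist} are therefore already in \cite{MO}; we include a direct
proof. Its gluing vectors are suggested by the Golay code with $A_6$-orbits
$[1,1,6,6,10]$, as in \cite[Lemma 4.7]{KOZ1} and \cite{MO}. The passage from
the anti-invariant lattice to a unimodular one is a variant of an idea of
Allcock \cite{Al}.

\section{Uniqueness of the $A_6$-action on the two Enriques lattices}

We begin with notation and standard facts. A lattice is a free $\Z$-module $N$
of finite rank with a non-degenerate $\Q$-valued symmetric form
$\langle *,*\rangle$. We write $N^*$ for its dual and $N(m)$ for $N$ with the
form multiplied by $m$. The norm of $v$ is $\langle v,v\rangle$, and a root is
a vector of norm $-2$. The root lattices $\mathsf A_n$, $\mathsf D_n$,
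$\mathsf E_n$ are negative definite, and $U$ is the hyperbolic plane. Besides
the classification of root lattices \cite[Chapter 4]{CS}, we need two facts.

\begin{itemize}
\item[(L1)] Let $K$ be a primitive non-degenerate sublattice of a unimodular
lattice $N$, and let $K'=K^{\perp}$. The orthogonal projections map $N$ onto
$K^*$ and onto $K'^*$, and $N/(K\oplus K')$ is the graph of an isomorphism
$K^*/K\simeq K'^*/K'$ \cite[Section 1]{Ni2}.
\item[(L2)] A positive definite unimodular lattice of rank at most $4$ has an
orthonormal basis. (By Hermite's bound it has a vector of norm $1$, which
splits off.) Consequently, a positive definite integral lattice $K$ of rank $2$
with $K^*/K\simeq(\Z/n)^2$ has an orthogonal basis of vectors of norm $n$,
because $K(1/n)$ is unimodular.
\end{itemize}

Throughout, $A:=A_6$. If $A$ acts on $N$, then $N^A$ is the invariant lattice
and $N_A$ is its orthogonal complement. By \cite{At}, there are exactly three
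transitive $A$-sets with $m$ elements for $2\le m\le 11$, and all three are
doubly transitive. They are the set $\Sigma$ of the ten Sylow $3$-subgroups,
the set $\Omega=\{1,\dots,6\}$, and the twist $\Omega'$ of $\Omega$ by an
exceptional automorphism. The numbers of fixed points are:
\begin{equation}\label{eq:table}
\begin{array}{|c|c|c|c|c|c|c|}
\hline
 & 1A & 2A & 3A & 3B & 4A & 5A,\,5B\\ \hline
\Sigma & 10 & 2 & 1 & 1 & 2 & 0\\ \hline
\Omega & 6 & 2 & 3 & 0 & 0 & 1\\ \hline
\Omega' & 6 & 2 & 0 & 3 & 0 & 1\\ \hline
\end{array}
\end{equation}

Let $\Xi$ be one of these sets and $m=|\Xi|$. Let $V_\Xi$ be the $\Q$-vector
space spanned by vectors $e_i$ ($i\in\Xi$) with the single relation
$\sum e_i=0$, and put $\langle e_i,e_j\rangle=1/m-\delta_{ij}$. The differences
$e_i-e_j$ generate a root lattice $R_\Xi$ of type $\mathsf A_{m-1}$, and
$R_\Xi^*/R_\Xi\simeq\Z/m$ is generated by any $e_i$. The $A$-modules
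$V_\Sigma$, $V_\Omega$, $V_{\Omega'}$ are absolutely irreducible and pairwise
non-isomorphic, of dimensions $9$, $5$, $5$.

We now define two model lattices. Consider the orthogonal sums
$$W^+=\Q h\oplus V_\Sigma,\qquad
W^-=\Q t_1\oplus\Q t_2\oplus V_\Omega\oplus V_{\Omega'},$$
where $h$, $t_1$, $t_2$ are $A$-invariant of norms $10$, $3$, $3$. For
$P\in\Sigma$, $i\in\Omega$ and $j\in\Omega'$, put
$$f_P=e_P+\tfrac{3}{10}h,\qquad x_i=e_i+\tfrac16t_1+\tfrac12t_2,\qquad
x_j=e_j-\tfrac12t_1+\tfrac16t_2 .$$
Then $\langle f_P,f_Q\rangle=1-\delta_{PQ}$. Likewise
$\langle x_k,x_l\rangle=1-\delta_{kl}$ if $k,l$ are both in $\Omega$ or both in
$\Omega'$, and $\langle x_k,x_l\rangle=0$ otherwise. Set
$$M^+=\Z h+\sum_{P\in\Sigma}\Z f_P,\qquad
M^-=\Z t_1+\Z t_2+\sum_{k\in\Omega\sqcup\Omega'}\Z x_k .$$
They contain $\Z h\oplus R_\Sigma$ and
$\Z t_1\oplus\Z t_2\oplus R_\Omega\oplus R_{\Omega'}$ with quotients $\Z/10$
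and $(\Z/6)^2$. So $|\det M^+|=1$ and $|\det M^-|=1/4$. The invariant lattices
are $\Z h$ and $\Z t_1\oplus\Z t_2$. Since $\sum f_P=3h$,
\begin{equation}\label{eq:basis}
\text{the ten vectors $f_P$ form a basis of $M^+/2M^+$.}
\end{equation}

The main result of this section characterizes these two models.

\begin{theorem}\label{thm:lattice}
\begin{enumerate}
\item Let $A$ act on $N^+=U\oplus\mathsf E_8$ so that
$N^+\otimes\Q\simeq\Q\oplus V_\Sigma$ as an $A$-module. Assume that
$(N^+)^A=\Z H$ with $H$ of positive norm. Then there is an equivariant isometry
$N^+\simeq M^+$ sending $H$ to $h$.
\item Let $A$ act on $N^-=U(1/2)\oplus U\oplus\mathsf E_8$ so that
$N^-\otimes\Q\simeq\Q^2\oplus V_\Omega\oplus V_{\Omega'}$ as an $A$-module.
Assume that $T:=(N^-)^A$ is positive definite and that $(N^-)_A$ has no vector
of norm $-1$. Let $\omega\in T\otimes\C$ be a non-zero isotropic vector. Then
there is an equivariant isometry $N^-\simeq M^-$ sending $\C\omega$ to
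$\C(t_1+\sqrt{-1}\,t_2)$.
\end{enumerate}
\end{theorem}

We need two lemmas. The first one supplies roots.

\begin{lemma}\label{lem:refl}
Let $\tau$ be an involution of an even unimodular lattice $N$, whose
$(-1)$-eigenlattice $K$ is negative definite of rank $4$. Then $\tau$ is the
product of the reflections in four mutually orthogonal roots of $K$.
\end{lemma}

\begin{proof}
By (L1), $2K^*=(1-\tau)N\subset K$. As $K$ is even, the form modulo $2$ is a
non-degenerate alternating form on the $\mathbf F_2$-vector space $K/2K^*$. Let
$K_0\subset K$ be the preimage of a Lagrangian subspace. From $2K^*\subset K_0$
we get $2K_0^*\subset K$, and so
$$2K_0^*=\{v\in K\mid\langle v,K_0\rangle\subset2\Z\}=K_0 .$$
Thus $K_0(-1/2)$ is positive definite and unimodular. By (L2), $K_0$ is spanned
by four mutually orthogonal roots. The product of their reflections is $-1$ on
$K$ and $1$ on $K^\perp$, hence is $\tau$.
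\end{proof}

\begin{lemma}\label{lem:roots}
Let $A$ act on an even unimodular lattice $N$, with $N_A$ negative definite.
\begin{enumerate}
\item If $N_A\otimes\Q\simeq V_\Sigma$ as an $A$-module, then $N_A$ is
equivariantly isometric to $R_\Sigma$.
\item If $N_A\otimes\Q\simeq V_\Omega\oplus V_{\Omega'}$ as an $A$-module, then
$N_A$ is either equivariantly isometric to $R_\Omega\oplus R_{\Omega'}$ or of
type $\mathsf D_{10}$. In both cases, every root of $N_A$ has the form $av-v$
with $a\in A$ and $v\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the lattice generated by the roots of $N_A$. By (\ref{eq:table}), an
involution of $A$ is a product of four disjoint transpositions both on $\Sigma$
and on $\Omega\sqcup\Omega'$, so Lemma \ref{lem:refl} applies to it. Since $A$
is generated by involutions, it acts on $N$ through the Weyl group of $R$.
Hence $A$ is trivial on $R^\perp$, and $R$ has finite index in $N_A$. Moreover,
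each irreducible component of $R$ is $A$-stable. It therefore has rank
$n\in\{5,9,10\}$, and is of type $\mathsf A_n$ or $\mathsf D_n$.

For type $\mathsf A_n$, the Weyl group is the symmetric group on $n+1$ letters.
The group $A$ permutes these letters transitively, because it fixes no non-zero
vector of $R$. So the component is $R_\Sigma$, $R_\Omega$ or $R_{\Omega'}$.

For type $\mathsf D_n$, write the roots as $\pm d_k\pm d_l$, where
$d_1,\dots,d_n$ are orthogonal of norm $-1$. The group $A$ permutes the lines
$\Q d_k$. Each orbit spans a submodule, so its length is $5$, $9$ or $10$, and
only $10$ is the size of a transitive $A$-set. Thus $R=\mathsf D_{10}$. In this
case $A$ is transitive on the twenty vectors $\pm d_k$, since otherwise the sum
over an orbit would be a non-zero invariant vector.

So $R=R_\Sigma$ in (1), and $R=R_\Omega\oplus R_{\Omega'}$ or $\mathsf D_{10}$
in (2). In these three cases, the norms modulo $2$ of the classes in $R^*/R$
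are
$$-\tfrac{9}{10}k^2\ \ (k\in\Z/10);\qquad
-\tfrac56(k^2+l^2)\ \ (k,l\in\Z/6);\qquad 0,\,-1,\,-\tfrac52,\,-\tfrac52 .$$
Only the zero class has even norm, whence $N_A=R$.

Finally, each root is $av-v$ for some $v\in R^*$ of the form $e_i$ or
$\pm d_k$. By (L1), $v$ differs from a vector of $N$ by an invariant vector,
and this difference does not affect $av-v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
(1) By Lemma \ref{lem:roots}, we may identify $(N^+)_A$ with $R_\Sigma$. By
(L1), $H$ has norm $10$, and $N^+$ is generated by $H$, $R_\Sigma$ and a vector
$e_P+kH/10$ with $k\in\Z$. Its norm $(k^2-9)/10$ is an integer, so
$k\equiv\pm3\pmod{10}$. Changing the sign of all $e_P$ if necessary, we may
take $k=3$. This is $M^+$.

(2) All norms in $N^-$ lie in $\Z$, and all inner products lie in $\frac12\Z$.
We have $(N^-)^*\subset N^-$ with quotient $(\Z/2)^2$, and the simple group $A$
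acts trivially on this quotient. Let $u_1,u_2$ be the standard basis of
$U(1/2)$. The intermediate lattice
$$N:=(2\Z u_1+\Z u_2)\oplus U\oplus\mathsf E_8$$
is then $A$-stable. It is even and unimodular, of index $2$ in $N^-$.

Apply Lemma \ref{lem:roots}(2) to $R:=N_A$. The vectors $av-v$ lie in
$(N^-)^*$, so $R\subset(N^-)^*$. Hence the projection of $N^-$ to $R\otimes\Q$
is contained in $R^*$, which is already the projection of $N$. It follows that
$$N^-=N+T,\qquad [T:N^A]=2 .$$
We have $R^*/R\simeq(\Z/n)^2$ with $n=6$ or $2$. By (L1) and (L2), $N^A$ has an
orthogonal basis $s_1,s_2$ of vectors of norm $n$. The vectors $s_k/2$ have
non-integral norm, so they are not in $T$. Therefore $T$ has the orthogonal
basis $t_1=(s_1+s_2)/2$, $t_2=(s_1-s_2)/2$, of vectors of norm $n/2$.

Suppose that $R=\mathsf D_{10}$. Then $t_1\in(N^A)^*$ has norm $1$. By (L1),
$t_1+v\in N$ for some $v\in R^*$, whose norm must be an odd integer. So
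$v\equiv d_1\pmod R$, and $d_1\in N+T=N^-$. This is a vector of norm $-1$ in
$(N^-)_A$, contrary to our assumption.

Thus $R=R_\Omega\oplus R_{\Omega'}$, and $t_1,t_2$ have norm $3$. Changing the
sign of $t_2$ if necessary, we have $\C\omega=\C(t_1+\sqrt{-1}\,t_2)$. The
projection $N^-\to R^*$ is onto with kernel $T$, and $6R^*\subset R$. So $N^-$
is generated by $T$, $R$ and two vectors
$$e_i+\tfrac16(pt_1+qt_2)\quad(i\in\Omega),\qquad
e_j+\tfrac16(p't_1+q't_2)\quad(j\in\Omega'),$$
where the integers $p,q,p',q'$ matter only modulo $6$. The first vector has
norm $(p^2+q^2-10)/12\in\Z$. Hence, modulo $6$, one of $p,q$ is $\pm1$ and the
other is $3$. The same holds for $p',q'$. Replacing $(t_1,t_2)$ by $(t_2,-t_1)$
does not change the line $\C(t_1+\sqrt{-1}\,t_2)$, so we may assume
$p\equiv\pm1$ and $q\equiv3$. The inner product of the two vectors is
$(pp'+qq')/12\in\frac12\Z$, whence $p'\equiv3$ and $q'\equiv\pm1$. Finally, by
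changing the sign of all $e_i$ ($i\in\Omega$) or of all $e_j$ ($j\in\Omega'$)
as needed, we obtain $p\equiv q'\equiv1$. The two vectors are now $x_i$ and
$x_j$ modulo $T$, so that $N^-=M^-$.
\end{proof}

\section{Existence of a $K3$ surface with an Enriques action}

In this section we glue $M^+$ and $M^-$ to obtain the surface $F$
(Theorem \ref{thm:exist}), and we then find its equation
(Proposition \ref{prop:eqn}).

For a complex $K3$ surface $X$, we write $\omega_X$ for a non-zero holomorphic
$2$-form, $S(X)$ and $T(X)$ for the N\'eron--Severi and transcendental
lattices, and $(*,*)$ for the intersection form. Automorphisms act on
cohomology by push-forward. We use the following standard results; see
\cite[Chapter VIII]{BPV} and \cite{Hu}.

\begin{itemize}
\item[(K1)] (Torelli theorem.) An isometry $H^2(X,\Z)\to H^2(X',\Z)$ sending
$\C\omega_X$ to $\C\omega_{X'}$, and some ample class to an ample class, is
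induced by a unique isomorphism $X\to X'$. The group $\Aut(X,H)$ of
automorphisms fixing an ample class $H$ is finite.
\item[(K2)] (Surjectivity of the period map.) Let $M$ be an even unimodular
lattice of signature $(3,19)$. Let $\omega\in M\otimes\C$ and $h\in M$ satisfy
$(\omega,\omega)=(\omega,h)=0$, $(\omega,\bar\omega)>0$ and $(h,h)>0$. If no
root of $M$ is orthogonal to both $\omega$ and $h$, then there are a $K3$
surface $X$ and an isometry $M\simeq H^2(X,\Z)$ under which
$\C\omega=\C\omega_X$ and $h$ is ample.
\item[(K3)] A fixed point free involution of $X$ sends $\omega_X$ to
$-\omega_X$. Its eigenlattices in $H^2(X,\Z)$ for the eigenvalues $1$ and $-1$
are isometric to $U(2)\oplus\mathsf E_8(2)$ and
$U\oplus U(2)\oplus\mathsf E_8(2)$.
\end{itemize}
We also use the topological Lefschetz formula
$\chi_{\rm top}(X^g)=2+\tr(g\,|\,H^2(X,\Z))$, for $g$ of finite order.

\begin{lemma}\label{lem:free}
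Let $A$ act on a $K3$ surface $X$, with $S(X)^A=\Z H$ and $H$ ample. Let
$\iota$ be an involution of $X$ which commutes with $A$ and sends $\omega_X$ to
$-\omega_X$. If $\chi_{\rm top}(X^\iota)\ge0$, then $X^\iota=\emptyset$.
\end{lemma}

\begin{proof}
At a fixed point, $\iota$ has eigenvalues $1$ and $-1$. So if $\Gamma=X^\iota$
is not empty, it is a smooth curve, possibly disconnected. It is $A$-stable, so
its class is a positive multiple of $H$. By adjunction,
$\chi_{\rm top}(\Gamma)=-(\Gamma,\Gamma)<0$.
\end{proof}

\begin{definition}
An {\it Enriques action} is a faithful action of $A\times\langle\iota\rangle$
on a $K3$ surface, where $\iota$ has order $2$ and acts without fixed points.
Two Enriques actions are {\it equivalent} if there is an isomorphism of the
surfaces commuting with each element of $A\times\langle\iota\rangle$. We denote
by $\mathcal E$ the set of equivalence classes.
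\end{definition}

Note that this equivalence does not allow a twist by an automorphism of $A$.

\begin{theorem}\label{thm:exist}
There is a $K3$ surface $F$ with an Enriques action and with
$T(F)\simeq\diag(6,6)$. In particular, $\mathcal E\neq\emptyset$.
\end{theorem}

\begin{proof}
A Sylow $3$-subgroup $P_0$ of $A$ has two orbits of length $3$ on each of
$\Omega$ and $\Omega'$. Let $Y\subset\Omega\sqcup\Omega'$ be the union of one
orbit from each. The normalizer of $P_0$ is generated by $P_0$ and an element
of order $4$. This element has cycle type $(4,2)$ on both sets, so it exchanges
$Y$ with its complement $Y^c$. The translates of $\{Y,Y^c\}$ therefore give a
partition $\{Y_P,Y_P^c\}$ for each $P\in\Sigma$, depending equivariantly on
$P$. We choose the half called $Y_P$ arbitrarily.

\begin{claim}\label{cl:three}
$|Y_P\cap Y_Q|=3$ for $P\neq Q$.
\end{claim}

\begin{proof}
The assertion is unchanged when either set is replaced by its complement. By
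double transitivity, it suffices to find one $a\in A$ with $|Y\cap aY|=3$. Take
$a\notin P_0$ of order $3$. By (\ref{eq:table}), it has exactly three
$3$-cycles on $\Omega\sqcup\Omega'$. None of them is supported on an orbit of
$P_0$, because $a\notin P_0$. So each of them meets both $Y$ and $Y^c$, and
moves exactly one point of $Y$ out of $Y$.
\end{proof}

Give $W^+\oplus W^-$ the form $(u,v):=2\langle u,v\rangle$, and let $\iota$ act
by $\pm1$ on $W^\pm$. Put
$$y_P=\sum_{k\in Y_P}x_k,\qquad z_P=\frac{f_P+y_P}{2},\qquad
M=M^++M^-+\sum_{P\in\Sigma}\Z z_P .$$

\begin{claim}\label{cl:glue}
For the form $(*,*)$, the lattice $M$ is even and unimodular of signature
$(3,19)$. It is stable under $A\times\langle\iota\rangle$, and
$M\cap W^\pm=M^\pm$.
\end{claim}

\begin{proof}
The sum of all twelve $x_k$ is $-2t_1+4t_2\in2M^-$. So $y_P$ modulo $2M^-$
depends only on the partition $\{Y_P,Y_P^c\}$, and $M$ is $A$-stable. It is
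$\iota$-stable because $\iota z_P=z_P-y_P$.

For $(*,*)$, the lattice $M^+\oplus M^-$ is even of signature $(3,19)$, and its
determinant has absolute value $2^{22}/4=2^{20}$. We have
$\langle y_P,t_1\rangle=-3$, $\langle y_P,t_2\rangle=6$ and
$\langle y_P,x_k\rangle\in\Z$. So $z_P$ pairs integrally with $M^+\oplus M^-$.
From $\langle y_P,y_Q\rangle=18-|Y_P\cap Y_Q|$ and Claim \ref{cl:three}, we get
$$(z_P,z_P)=\tfrac12(0+12)=6,\qquad (z_P,z_Q)=\tfrac12(1+15)=8\quad(P\ne Q).$$
Hence $M$ is even. By (\ref{eq:basis}), $[M:M^+\oplus M^-]=2^{10}$, so $M$ is
unimodular.

Again by (\ref{eq:basis}), $M\cap W^-=M^-$, and $M$ projects onto $\frac12M^+$.
The latter shows that any $v\in M\cap W^+$ satisfies
$\langle v,M^+\rangle\subset\Z$. As $M^+$ is unimodular for
$\langle*,*\rangle$, we get $v\in M^+$.
\end{proof}

\begin{claim}\label{cl:noroot}
No $r\in M$ with $(r,r)=-2$ is orthogonal to $h$, $t_1$ and $t_2$.
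\end{claim}

\begin{proof}
In this proof, norms refer to $\langle*,*\rangle$, so such an $r$ has norm
$-1$. We have $(M^+)_A=R_\Sigma$. For $i\in\Omega$ and $j\in\Omega'$, the
invariant component of $kx_i+lx_j$ is $\frac16((k-3l)t_1+(3k+l)t_2)$. It lies
in $\Z t_1+\Z t_2$ exactly when $k\equiv l\equiv0$ or $3\pmod 6$. So $(M^-)_A$
is the union of $R_\Omega\oplus R_{\Omega'}$ and its translate by $3e_i+3e_j$.
In the usual coordinates on $\mathsf A_5\oplus\mathsf A_5$, a vector of this
translate has all twelve entries in $\frac12+\Z$, so its norm is at most $-3$.
In particular, non-zero vectors of $(M^\pm)_A$ have norm at most $-2$.

Write $r=(u+v)/2$ with $u\in(M^+)_A$ and $v\in(M^-)_A$. The norms of $u$ and
$v$ add up to $-4$. Neither vector is zero, since otherwise $r\in(M^\pm)_A$ by
Claim \ref{cl:glue}. So both have norm $-2$. Thus $u=f_P-f_Q$ and $v=e_k-e_l$,
with $k,l$ both in $\Omega$ or both in $\Omega'$. Take $a\in A$ of order $3$
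fixing $k$ and $l$. Then
$$(u-au)/2=r-ar\in M\cap W^+=M^+ .$$
By (\ref{eq:basis}), $a$ preserves $\{P,Q\}$, and so fixes both $P$ and $Q$.
This contradicts (\ref{eq:table}).
\end{proof}

By (K2), there is a $K3$ surface $F$ with $H^2(F,\Z)=M$,
$\omega_F=t_1+\sqrt{-1}\,t_2$ and $h$ ample. By Claim \ref{cl:glue},
$T(F)=\Z t_1\oplus\Z t_2\simeq\diag(6,6)$ and $S(F)^A=\Z h$. The group
$A\times\langle\iota\rangle$ fixes $h$ and preserves $\C\omega_F$, so it acts
faithfully on $F$ by (K1). Finally, $\iota\omega_F=-\omega_F$ and
$\chi_{\rm top}(F^\iota)=2+10-12=0$. Hence $\iota$ is free by
Lemma \ref{lem:free}.
\end{proof}

The next proposition is \cite[Proposition 3.5]{KOZ1}, and is not used later. We
follow the proof given there, but replace its appeal to the table of extremal
elliptic $K3$ surfaces by a direct computation.

\begin{proposition}\label{prop:eqn}
The surface $F$ is the minimal resolution of the surface
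$$S_0^2(Z_0^3+Z_1^3+Z_2^3)=3(S_0^2+S_1^2)Z_0Z_1Z_2$$
in $\mathbf P^1\times\mathbf P^2$. This is the double cover of the elliptic
modular surface of level $3$, branched along two of its four singular fibres.
\end{proposition}

\begin{proof}
The modular surface is the Hesse pencil
$\lambda(Z_0^3+Z_1^3+Z_2^3)=3\mu Z_0Z_1Z_2$. It has four singular fibres, all
of type $\mathrm I_3$, and its nine sections form the $3$-torsion group of the
generic fibre. The base change $[\lambda:\mu]=[S_0^2:S_0^2+S_1^2]$ is branched
at $[0:1]$ and $[1:1]$, where the fibres are singular. It gives the stated
surface, which has bidegree $(2,3)$ and six nodes. Its minimal resolution $F'$
is an elliptic $K3$ surface with singular fibres $2\,\mathrm I_6+4\,\mathrm I_3$.

The zero section and the fibre components span
$K=U\oplus\mathsf A_5^{\oplus2}\oplus\mathsf A_2^{\oplus4}$, of rank $20$. The
quotient $S(F')/K$ is the Mordell--Weil group \cite[Theorem 1.3]{Sh}. It is a
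subgroup of $K^*/K\simeq(\Z/2)^2\oplus(\Z/3)^6$, so its $3$-part is exactly the
$3$-torsion group $(\Z/3)^2$. The square of its order divides $|K^*/K|$, so
this order is $9$ or $18$. The discriminant group of $S(F')$ is then a
subquotient of $K^*/K$ of order $36$ or $9$, hence is $(\Z/n)^2$ with $n=6$ or
$3$. By (L1) and (L2), $T(F')\simeq\diag(n,n)$, and $n=6$ since $T(F')$ is even.

A $K3$ surface of Picard number $20$ is determined by its oriented
transcendental lattice \cite{SI}. As $\diag(6,6)$ has an orientation reversing
isometry, $F'\simeq F$.
\end{proof}

\section{Reduction of an $A_6.\mu_4$-action to an Enriques action}

Here we prove that the extension by $\mu_4$ is maximal and contains an Enriques
action (Proposition \ref{prop:max}), and that there are at most two Enriques
actions (Proposition \ref{prop:two}).

Let a finite group $G$ act faithfully on a $K3$ surface $X$, and put
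$L=H^2(X,\Z)$. The character $\alpha$ of $G$ on $\C\omega_X$ gives an exact
sequence
$$1\longrightarrow G_N\longrightarrow G\overset{\alpha}{\longrightarrow}
\mu_I\longrightarrow1 ,$$
where $\mu_I$ is the group of $I$-th roots of unity. The elements of $G_N$ are
called symplectic. We use the same two results about them as \cite{KOZ1} does.
\begin{itemize}
\item[(K4)] A symplectic automorphism of order $2$, $3$, $4$, $5$ has exactly
$8$, $6$, $4$, $4$ fixed points, respectively \cite{Ni1}.
\item[(K5)] The group $G_N$ embeds in one of eleven groups, of orders $48$,
$72$, $72$, $120$, $168$, $192$, $192$, $288$, $360$, $384$, $960$ \cite{Mu}.
\end{itemize}

\begin{proposition}\label{prop:max}
Assume that $A<G$.
\begin{enumerate}
\item $G_N=A$.
\item If $I\ge2$, then $T(X)$ has rank $2$, $S(X)^G=S(X)^A=\Z H$ with $H$
ample, and $L_A\otimes\Q\simeq V_\Sigma\oplus V_\Omega\oplus V_{\Omega'}$ as an
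$A$-module.
\item $I=1$, $2$ or $4$.
\item If $I=4$, then $G$ contains a fixed point free involution $\iota$
commuting with $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $A$ is perfect, $A\subset G_N$. So $360$ divides $|G_N|$, and (1) follows
from (K5).

By (K4) and the Lefschetz formula, the character of $A$ on $L$ has the values
$22,6,4,4,2,2$. This is the sum of the three rows of (\ref{eq:table}). Hence
$$L\otimes\Q\simeq\Q^3\oplus V_\Sigma\oplus V_\Omega\oplus V_{\Omega'} .$$
Averaging gives a $G$-invariant K\"ahler class $\kappa$, and
$\kappa,\omega_X,\bar\omega_X$ form a basis of $L^A\otimes\C$. If $I\ge2$, then
$L^G\otimes\C=\C\kappa$. So $L^G=\Z H$, where $H$ is a positive multiple of
$\kappa$ and is therefore ample. The complexification of $H^\perp\cap L^A$ is
spanned by $\omega_X$ and $\bar\omega_X$, so this lattice is $T(X)$. This
proves (2).

For (3) and (4), assume that $I>2$. A primitive $I$-th root of unity is an
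eigenvalue on the rank $2$ lattice $T(X)$, so $I=3$, $4$ or $6$. Let $C$ be the
centralizer of $A$ in $G$. Then $C\cap A=1$, and $G/(A\times C)$ is a cyclic
subgroup of $\Out(A)\simeq C_2^{\oplus2}$. So $\alpha$ embeds $C$ in $\mu_I$
with index at most $2$. Hence $C$ contains an element $c$ of order $p$, where
$p=3$ if $I=3$ or $6$, and $p=2$ if $I=4$.

The trace of $c$ on $T(X)$ is $-1$ if $p=3$, and $-2$ if $p=2$. By Schur's
lemma, $c$ acts on $V_\Sigma$, $V_\Omega$, $V_{\Omega'}$ by rational scalars
$\eta,\varepsilon,\varepsilon'\in\{\pm1\}$, which are all $1$ if $p=3$.

Let $\sigma\in A$ have order $5$, and let $\Phi=X^\sigma$, a set of four
points. The elements $c$ and $\sigma$ commute and have coprime orders, so
$X^{c\sigma}=\Phi^c$. The traces of $\sigma$ on $V_\Sigma$, $V_\Omega$,
$V_{\Omega'}$ are $-1,0,0$. The Lefschetz formula for $c\sigma$ now gives
\begin{equation}\label{eq:phi}
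|\Phi^c|=3+\tr(c\,|\,T(X))-\eta=
\begin{cases}1&\text{if }p=3,\\ 1-\eta&\text{if }p=2.\end{cases}
\end{equation}

The normalizer of $\langle\sigma\rangle$ in $A$ is a dihedral group
$\langle\sigma,\tau\rangle$ of order $10$, with $\tau^2=1$. It fixes no point
of $X$. Otherwise its action on the tangent plane would embed it in
$\mathrm{SL}(2,\C)$, which has only one involution. So $\tau$ acts on $\Phi$ as
a product of two disjoint transpositions. Since $\tau$ preserves $\Phi^c$, the
number $|\Phi^c|$ is even. By (\ref{eq:phi}), $p\ne3$. This proves (3).

Now $I=4$; put $\iota=c$. The normalizer $B$ of $\langle\sigma\rangle$ in $G$
acts on $\Phi$. By Sylow's theorem $G=AB$, so $\alpha$ induces
$B/\langle\sigma,\tau\rangle\simeq\mu_4$. The sign of the action on $\Phi$ is
trivial on $\sigma$ and $\tau$, and hence factors through $\mu_4$. As
$\alpha(\iota)=-1$ is a square in $\mu_4$, the permutation $\iota$ of $\Phi$ is
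even. So $|\Phi^\iota|\ne2$, and $\eta=1$ by (\ref{eq:phi}). Therefore
$$\chi_{\rm top}(X^\iota)=2+1-2+9+5\varepsilon+5\varepsilon'\ge0 ,$$
and $\iota$ is free by Lemma \ref{lem:free}.
\end{proof}

\begin{proposition}\label{prop:two}
\begin{enumerate}
\item If $X$ has an Enriques action, then $T(X)\simeq\diag(6,6)$, and
$S(X)^A=\Z H$ with $H$ ample and $(H,H)=20$.
\item $|\mathcal E|\le2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (K3), Proposition \ref{prop:max}(2) applies to
$G=A\times\langle\iota\rangle$. Let $L^\pm$ be the eigenlattices of $\iota$.
They are $A$-stable of ranks $10$ and $12$, with $H\in L^+$ and
$T(X)\subset L^-$. By comparing dimensions, we get
$$L^+\otimes\Q\simeq\Q H\oplus V_\Sigma,\qquad
L^-\otimes\Q\simeq(T(X)\otimes\Q)\oplus V_\Omega\oplus V_{\Omega'} .$$
A root in $(L^-)_A$ would lie in $S(X)$ and be orthogonal to $H$, which is
impossible by Riemann--Roch. So, by (K3), Theorem \ref{thm:lattice} applies to
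$N^\pm=L^\pm(1/2)$. It gives equivariant identifications
$$L^+=M^+(2),\qquad L^-=M^-(2),\qquad H=h,\qquad
\C\omega_X=\C(t_1+\sqrt{-1}\,t_2).$$
This proves (1).

By (L1), the overlattice $L$ of $M^+(2)\oplus M^-(2)$ is determined by an
isomorphism $\gamma$ from the discriminant group of $M^+(2)$ to that of
$M^-(2)$. This $\gamma$ is $A$-equivariant. If two Enriques actions give the
same $\gamma$, then the identity of $M^+\oplus M^-$ extends to an equivariant
isometry of their cohomology lattices, which preserves the period and the ample
class $h$. The two actions are then equivalent by (K1).

Two possible maps $\gamma$ differ by an automorphism of the $A$-module
$\frac12M^+/M^+$. By (\ref{eq:basis}), this is the permutation module
$\mathbf F_2^{\Sigma}$. As $A$ is doubly transitive on $\Sigma$, its
endomorphisms are $0$, $1$, $J$ and $1+J$, where $J$ is the matrix with all
entries $1$. Since $0$ and $J$ are not invertible, there are at most two
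possibilities for $\gamma$.
\end{proof}

\section{Existence and uniqueness of the $A_6.\mu_4$-action}

We can now prove the main theorem. Consider triplets $(X,G,\rho)$, where $\rho$
is a faithful action of a finite group $G$ on a $K3$ surface $X$. Two such
triplets $(X,G,\rho)$ and $(X',G',\rho')$ are isomorphic if some isomorphism
$X\simeq X'$ conjugates $\rho(G)$ onto $\rho'(G')$.

\begin{theorem}\label{thm:main}
Let $F$ be the surface of Theorem \ref{thm:exist}, and let $H_F$ be the ample
generator of $S(F)^A$. Put $\tilde A_6:=\Aut(F,H_F)$, with its natural action
$\rho_F$.
\begin{enumerate}
\item The group $\tilde A_6$ is of the form $A_6.\mu_4$. Moreover,
$T(F)\simeq\diag(6,6)$, $S(F)^{\tilde A_6}=S(F)^{A_6}=\Z H_F$ and
$(H_F,H_F)=20$.
\item Every triplet $(X,G,\rho)$ with $G$ of the form $A_6.\mu_4$ is isomorphic
to $(F,\tilde A_6,\rho_F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
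The finite group $\tilde A_6$ contains $A\times\langle\iota\rangle$. By
Proposition \ref{prop:max}, $A$ is normal in it, and $\tilde A_6/A\simeq\mu_I$
with $I=2$ or $4$.

Composing an Enriques action with $\theta\in\Aut(A)$ gives another Enriques
action, which is equivalent to the first if $\theta$ is inner. So the group
$\Out(A)$, of order $4$, acts on $\mathcal E$. Suppose that $\theta$ fixes the
class $[F]$. Then there is $g\in\Aut(F)$ with $gag^{-1}=\theta(a)$ for all
$a\in A$. This $g$ preserves $S(F)^A$ and its ample generator, so
$g\in\tilde A_6$. Hence the stabilizer of $[F]$ lies in the image of the
homomorphism $\tilde A_6\to\Out(A)$. This homomorphism is trivial on
$A\times\langle\iota\rangle$, so the stabilizer has order at most $I/2$. With
Proposition \ref{prop:two}(2), we obtain
$$2\ \ge\ |\mathcal E|\ \ge\ |\text{orbit of }[F]|\ \ge\ \frac{8}{I}\ \ge\ 2 .$$
Thus equality holds throughout. In other words, $I=4$ and $\Out(A)$ is
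transitive on $\mathcal E$. Together with Propositions \ref{prop:max}(2) and
\ref{prop:two}(1), this proves (1).

Let $(X,G,\rho)$ be as in (2). By Proposition \ref{prop:max}, $G_N=A$, so
$\alpha(G)=\mu_4$. By the same proposition, $G$ contains an Enriques action and
fixes the ample generator $H$ of $S(X)^A$. Since $\Out(A)$ is transitive on
$\mathcal E$, there is an isomorphism $\varphi:X\to F$ which conjugates the
subgroup $A$ of $\Aut(X)$ onto the subgroup $A$ of $\Aut(F)$. Then $\varphi$
sends $H$ to $H_F$, so $\varphi\rho(G)\varphi^{-1}\subset\tilde A_6$. Both
groups have order $1440$, and so they are equal.
\end{proof}

\begin{remark}
In \cite{KOZ1}, the group $\tilde A_6$ is introduced as a group of affine
isometries of the Leech lattice. By (2), the triplet constructed there is
isomorphic to the one above.

The abstract structure of $\tilde A_6$, determined in \cite{KOZ2}, also follows
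quickly by the argument in the closing remark of that paper. Suppose that
$g\in\tilde A_6$ satisfies $\alpha(g)=\pm\sqrt{-1}$ and
$g^2\in\langle\iota\rangle$. Then $g^2=\iota$, so $g$ generates a free action
of order $4$. This is impossible, as $\chi(\mathcal O_F)=2$. Hence the
centralizer of $A$, which embeds in $\mu_4$, is $\langle\iota\rangle$, and
$\tilde A_6/\langle\iota\rangle$ is a subgroup of index $2$ in $\Aut(A_6)$ with
no involution outside $A_6$. Among $S_6$, $\mathrm{PGL}(2,9)$ and $M_{10}$,
only $M_{10}$ has this property \cite{At}. So $\tilde A_6$ is the fibre product
of $M_{10}$ and $\mu_4$ over their quotients of order $2$.
\end{remark}

\begin{thebibliography}{KOZ2}

\bibitem[Al]{Al} D. Allcock, The period lattice for Enriques surfaces,
Math. Ann. 317 (2000), 483--488.

\bibitem[At]{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and
R. A. Wilson, Atlas of finite groups, Oxford University Press, 1985.

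\bibitem[BH]{BH} S. Brandhorst and K. Hashimoto, Extensions of maximal
symplectic actions on K3 surfaces, Ann. H. Lebesgue 4 (2021), 785--809;
arXiv:1910.05952.

\bibitem[BPV]{BPV} W. Barth, C. Peters and A. Van de Ven, Compact complex
surfaces, Springer-Verlag, 1984.

\bibitem[CS]{CS} J. H. Conway and N. J. A. Sloane, Sphere packings, lattices
and groups, third edition, Springer-Verlag, 1999.

\bibitem[Ha]{Ha} K. Hashimoto, Finite symplectic actions on the K3 lattice,
Nagoya Math. J. 206 (2012), 99--153; arXiv:1012.2682.

\bibitem[Hu]{Hu} D. Huybrechts, Lectures on K3 surfaces, Cambridge University
Press, 2016.

\bibitem[KOZ1]{KOZ1} J.H. Keum, K. Oguiso and D.-Q. Zhang, The alternating
group of degree 6 in the geometry of the Leech lattice and K3 surfaces,
Proc. London Math. Soc. 90 (2005), 371--394; arXiv:math/0311462.

\bibitem[KOZ2]{KOZ2} J.H. Keum, K. Oguiso and D.-Q. Zhang, Extensions of the
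alternating group of degree 6 in the geometry of K3 surfaces,
European J. Combin. 28 (2007), 549--558; arXiv:math/0408105.

\bibitem[MO]{MO} S. Mukai and H. Ohashi, Finite groups of automorphisms of
Enriques surfaces and the Mathieu group $M_{12}$, arXiv:1410.7535.

\bibitem[Mu]{Mu} S. Mukai, Finite groups of automorphisms of K3 surfaces and
the Mathieu group, Invent. Math. 94 (1988), 183--221.

\bibitem[Ni1]{Ni1} V. V. Nikulin, Finite automorphism groups of K\"ahler K3
surfaces, Trans. Moscow Math. Soc. 38 (1980), 71--135.

\bibitem[Ni2]{Ni2} V. V. Nikulin, Integral symmetric bilinear forms and some of
their applications, Math. USSR Izv. 14 (1980), 103--167.

\bibitem[Sh]{Sh} T. Shioda, On the Mordell--Weil lattices,
Comment. Math. Univ. St. Pauli 39 (1990), 211--240.

\bibitem[SI]{SI} T. Shioda and H. Inose, On singular K3 surfaces, in: Complex
analysis and algebraic geometry, Iwanami Shoten, 1977, 119--136.

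\bibitem[Sm]{Sm} I. Shimada, The automorphism groups of certain singular K3
surfaces and an Enriques surface, in: K3 surfaces and their moduli,
Progr. Math. 315, Birkh\"auser, 2016; arXiv:1412.6904.

\end{thebibliography}

\end{document}
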